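\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The inequality $f\geq f\star f$ between $L^1$ and $L^p$]{On the convolution inequality $\boldsymbol{f\geq f\star f}$ between $\boldsymbol{L^1}$ and $\boldsymbol{L^p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlen, Jauslin, Lieb and Loss proved that a real function $f\in L^1(\R^d)$ with $f\geq f\star f$ is non-negative and has integral at most $\frac12$, while positivity fails in $L^p$ for $1<p\leq2$. We find the exact threshold in every dimension. A solution in $L^1+L^2$ is either non-negative and integrable, or else its negative part satisfies $\int f_-^p\geq c/(p-1)$ for all $1<p\leq 2$, and this rate is attained. Positivity holds in the Lorentz space $L^{1,q}$ precisely when $q<\infty$. It holds in an interpolation space between $L^1$ and $L^2$ precisely when that space does not contain $(1+|x|)^{-d}$. We also show that every solution obeys $\int(f-f\star f)\leq\frac14+\pi^2\ell^2$, where $\ell=\limsup_{\lambda\downarrow0}\lambda|\{f<-\lambda\}|$, and that equality occurs for each finite value of $\ell$. The positivity theorem extends to polynomial convolution inequalities.
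\end{abstract}

\maketitle

This note asks how far a real function on $\R^d$ must be from integrable if it changes sign and satisfies
\begin{equation}\label{ineq}
u(x):=f(x)-f\star f(x)\geq 0\quad\text{for almost every }x\in\R^d\ .
\end{equation}
By a \emph{solution} we mean a real function in $\cL:=L^1(\R^d)+L^2(\R^d)$ for which \eqref{ineq} holds. The space $\cL$ consists of the functions with $\int\min\{|f|,|f|^2\}<\infty$, and it contains $L^p(\R^d)$ for $1\leq p\leq2$. For $f\in\cL$ the convolution $f\star f$ exists almost everywhere. With $\widehat f(k)=\int e^{-2\pi ik\cdot x}f(x)\dd x$ we have, in the sense of tempered distributions,
\begin{equation}\label{ft}
\widehat u=\widehat f-\widehat f^{\,2}\ .
\end{equation}

Carlen, Jauslin, Lieb and Loss \cite[Theorem 1]{CJLL} proved that every \emph{integrable} solution satisfies
\begin{equation}\label{concl}
f\geq0\ ,\qquad \int_{\R^d}f\dd x\leq\frac12\ ,\qquad f=\frac12\sum_{n=1}^\infty c_n4^n(\star^nu)\ \text{ in }L^1\ ,
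\end{equation}
where $\sqrt{1-z}=1-\sum_{n\geq1}c_nz^n$ and $\star^n$ denotes the $n$-fold convolution power. They also observed that $\sin(2\pi x)/\pi x$, which changes sign and lies in $L^p(\R)$ for all $p>1$, equals its own autoconvolution. Products of this function serve in $\R^d$, but for them $\int|f|^p$ is of order $(p-1)^{-d}$.

There are smaller examples. Let $P_t(x)=C_d\,t(t^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, so that $\widehat P_t(k)=e^{-2\pi t|k|}$. Fix a Schwartz probability density $\chi$ with $\widehat\chi$ supported in the unit ball, and put $w=P_1\star\chi$. Both $w$ and $w\star w$ are comparable to $(1+|x|)^{-d-1}$. Let $\cH$ be the Hilbert transform in the first variable, let $g$ be real and integrable with $\widehat g=\frac12$ on the unit ball, and for $a>0$ set
\begin{equation}\label{exam}
f=g+a\,\cH w\ .
\end{equation}
Since $\widehat f=\widehat g-ia\sgn(k_1)\widehat w$ and $(1-2\widehat g)\widehat w=0$,
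\begin{equation}\label{examu}
f-f\star f=g-g\star g+a^2\,w\star w\ .
\end{equation}
If $g$ is a Schwartz function and $a$ is large, the right side is positive. As we verify in Theorem~\ref{sharp}, functions of the form \eqref{exam} change sign and lie in weak $L^1$, and $\int|f|^p$ is of order $(p-1)^{-1}$ in every dimension.

We prove that these are the smallest sign-changing solutions. Any solution whose negative part is asymptotically smaller satisfies \eqref{concl} (Theorem~\ref{main}). The examples are extremal for a sharp bound on $\int u$ that holds for all solutions (Theorem~\ref{mass}), and they determine the function spaces in which positivity holds (Theorem~\ref{spaces}). The earlier extensions of \cite{CJLL} known to us all assume $f\in L^1$. Nakamura and Sawano \cite{NS} treated $f\geq\star^mf$. Dewan \cite{D} treated polynomials in $f$ with non-negative integer coefficients, on $\R^d$ and also on symmetric spaces, which we do not consider. Theorem~\ref{poly} contains the Euclidean positivity theorems of both papers. The proof in \cite{CJLL} uses the continuity of $\widehat f$ twice: to evaluate \eqref{ft} at $k=0$, and to select the right root of \eqref{ft}. We keep this outline, but in our setting $\widehat f$ is not known to be continuous or even bounded, nor is $u$ known to be integrable. Three lemmas, proved at the end of the note, take the place of continuity.

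We need several measures of size. Write $f_\pm=\max\{\pm f,0\}$, and for $0\leq h\in\cL$ put
$$
\sigma(h)=\liminf_{p\downarrow1}\,(p-1)\int_{\{h\leq1\}}h^p\dd x\ ,\qquad
\ell(h)=\limsup_{\lambda\downarrow0}\lambda\,|\{h>\lambda\}|\ .
$$
Both vanish when $h\in L^1$. Since $\int_{\{h\leq1\}}h^p\leq p\int_0^1\lambda^{p-1}|\{h>\lambda\}|\dd\lambda$, we have $\sigma(h)\leq\ell(h)$.

Next let $\gamma(x)=e^{-\pi|x|^2}$, and let $\|\cdot\|_{q,\gamma}$ be the $L^q$ norm for the probability measure $\gamma(k)\dd k$. For non-negative functions or measures put $\langle g,h\rangle=\iint g(x)\gamma(x-y)h(y)\dd x\dd y$, and define
$$
[g]_n=\big\langle\star^n|g|,\star^n|g|\big\rangle^{1/2n}\ ,\qquad \tau(g)=\liminf_{n\to\infty}\frac{[g]_n}{n}\ .
$$
For finite measures, $\widehat\gamma=\gamma$ gives $\|\widehat g\|_{2n,\gamma}\leq[g]_n$, with equality if $g\geq0$. This is the Hardy--Littlewood majorant property of even exponents. Applying it to the truncations $g^R:=g1_{\{|x|<R\}}$ and letting $R\to\infty$ yields the following facts. The quantity $[g]_n$ is subadditive and increases with $|g|$ and with $n$, and $[g\star h]_n\leq[g]_n\|h\|_1$. By H\"older's inequality,
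\begin{equation}\label{holder}
[g_1\star\dots\star g_j]_1\leq\prod_{i=1}^j[g_i]_{n_i}\ \text{ if }\ \sum_{i=1}^j\frac1{n_i}\leq1\ ,\qquad
[g\star h]_1\leq[g]_1^{3/4}[g]_2^{1/4}[h]_8\ .
\end{equation}
For $g\in\cL$, Fatou's lemma and the Hausdorff--Young inequality give
\begin{equation}\label{HY}
\|\widehat g\|_{2n,\gamma}\leq[g]_n\leq\|g\|_p\qquad\text{if }\ 2n\leq p':=\frac p{p-1}\leq\infty\ .
\end{equation}
Finally, by dominated convergence,
\begin{equation}\label{trunc}
[g]_n<\infty\quad\Longrightarrow\quad\lim_{R\to\infty}\big\|\widehat g-\widehat{g^R}\big\|_{2n,\gamma}=0\ .
\end{equation}

A \emph{bump} in a neighborhood $U$ of the origin is a probability density $\Phi\in C_c^\infty(U)$ with $\widehat\Phi\geq0$. The autoconvolution of a smooth even density of small support is an example. The letters $c$ and $C$ denote positive constants that may change from line to line and may depend on $f$.

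\begin{theorem}\label{main}
Let $f\in L^1(\R^d)+L^2(\R^d)$ be a solution of \eqref{ineq}. Then either $f$ is integrable and satisfies \eqref{concl}, or there is a $c>0$ such that for all $1<p\leq2$,
\begin{equation}\label{big}
\int_{\{-1\leq f<0\}}|f|^p\dd x\geq\frac c{p-1}\qquad\text{and}\qquad\int_{\{0<f\leq1\}}f^p\dd x\geq\frac c{p-1}\ .
\end{equation}
\end{theorem}

\begin{proof}
We first bound $\int u$ for an arbitrary solution. By \eqref{ft}, $\Re\widehat u\leq\frac14+(\Im\widehat f)^2$. If $\eta>\tau(f)$, Lemma~\ref{origin} provides, in any neighborhood $U$ of the origin, a bump $\Phi$ such that
$$
\int u\,\widehat\Phi\dd x=\int(\Re\widehat u)\,\Phi\dd k\leq\tfrac14+(C_2\eta)^2\ .
$$
Here $u\widehat\Phi\geq0$, and $\widehat\Phi\to1$ pointwise as $U$ shrinks to the origin. By Fatou's lemma,
\begin{equation}\label{rough}
\int u\dd x\leq\tfrac14+\big(C_2\tau(f)\big)^2\ .
\end{equation}

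Now suppose that \eqref{big} fails for every $c>0$. The integrals in \eqref{big} are non-increasing in $p$, so $\sigma(h)=0$ for $h=f_-$ or for $h=f_+$. Lemma~\ref{oneside} gives $\tau(f)=0$, and hence $\int u\leq\frac14$. Thus $\widehat u$ is continuous, and $|\widehat u(k)|<\frac14$ for $k\neq0$. By \eqref{ft},
\begin{equation}\label{roots}
\widehat f(k)=\tfrac12\pm\tfrac12\sqrt{1-4\widehat u(k)}
\end{equation}
almost everywhere, with the principal square root and a sign that may depend on $k$.

On a cube whose closure avoids the origin, the real part of the square root is bounded below by a positive constant. By Lemma~\ref{gap}, the sign is almost everywhere constant on such a cube, and therefore on each component of $\R^d\setminus\{0\}$. These components have infinite measure, whereas $\{|\widehat f|\geq\frac12\}$ has finite measure because $f\in\cL$. So the sign is minus almost everywhere. Since $c_n\geq0$ and $\sum c_n=1$, the series in \eqref{concl} converges in $L^1$ to a non-negative function of integral at most $\frac12$. By \eqref{roots} this function has the same Fourier transform as $f$.
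\end{proof}

\begin{remark}
Since $\sigma\leq\ell$, a solution satisfies \eqref{concl} as soon as $|\{f<-\lambda\}|=o(1/\lambda)$ as $\lambda\downarrow0$. This is the case if $f_-$ belongs to a Lorentz space $L^{1,q}$ with $q<\infty$, or if $f_-(x)=o(|x|^{-d})$ at infinity. By dominated convergence, it is also enough that $|f|/\log(1/|f|)$ be integrable over $\{-\frac12<f<0\}$.
\end{remark}

For integrable solutions, the bound $\int f\leq\frac12$ goes together with $\int u\leq\frac14$. The latter has a sharp form that is valid for all solutions.

\begin{theorem}\label{mass}
Every solution of \eqref{ineq} in $L^1(\R^d)+L^2(\R^d)$ satisfies
\begin{equation}\label{massineq}
\int_{\R^d}(f-f\star f)\dd x\leq\frac14+\pi^2\min\{\ell(f_-),\ell(f_+)\}^2\ .
\end{equation}
\end{theorem}

\begin{proof}
Let $h$ be $f_-$ or $f_+$, and assume that $\ell:=\ell(h)<\infty$. By Lemma~\ref{oneside}, $\tau(f)$ and all the $[f]_n$ are finite, so $u\in L^1$ by \eqref{rough}. Since $(\widehat f-\frac12)^2=\frac14-\widehat u$, the function $\widehat f$ is bounded.

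Suppose that $\int u=\frac14+a^2$ with $a>\pi\ell$. The same identity shows that $|\Im\widehat f(k)|\to a$ as $k\to0$ outside a null set. Choose $t>0$ and $\ell'>\ell$ with $\pi/2<ta<\pi$ and $2t\ell'<1$. Then $\cos(t\Im\widehat f)<0$ almost everywhere in some neighborhood $U$ of the origin. Let $\theta$ be a bump in $U$, and put
$$
Z=\Re\widehat{|f|}+i\Im\widehat f\ .
$$
This is the Fourier transform of the non-negative function $f_+(x)+f_-(-x)$. Therefore $\int Z^j\theta\dd k\geq0$ for all $j\geq0$: this is clear for the truncations of that function, and \eqref{trunc} lets us pass to the limit.

We claim that $e^{t|Z|}$ is locally integrable. Since $|f|=2h\pm f$, we have $|Z|\leq2|\widehat h|+C$. For $0<\lambda\leq1$, the layer cake formula gives
$$
\int_{\{h>\lambda\}}h\dd x\leq\ell'\log(1/\lambda)+C\ ,\qquad\int_{\{h\leq\lambda\}}h^2\dd x\leq C\lambda\ .
$$
Split $h$ at height $\lambda$. The transform of the upper part is bounded by the first integral, and by Plancherel's theorem the transform of the lower part exceeds $1$ in modulus on a set of measure at most $C\lambda$. Hence $|\{|\widehat h|>s\}|\leq Ce^{-s/\ell'}$ for large $s$. As $2t<1/\ell'$, the claim follows.

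We may now integrate the exponential series term by term:
$$
\int e^{t\Re Z}\cos(t\Im\widehat f)\,\theta\dd k=\sum_{j=0}^\infty\frac{t^j}{j!}\int Z^j\theta\dd k\geq1\ .
$$
The left side is negative, which is a contradiction.
\end{proof}

The solution $\frac12P_t$ from \cite{CJLL} gives equality in \eqref{massineq} with $\ell(f_\pm)=0$. The next theorem gives equality for every other finite value. It also shows that the rate in \eqref{big} is optimal, and that $c$ cannot be chosen independently of $f$.

\begin{theorem}\label{sharp}
For every $d\geq1$ and $a>0$ there is a bounded solution $f$ in weak $L^1(\R^d)$ such that $\int(f-f\star f)\dd x=\frac14+a^2$ and, for both choices of sign,
\begin{equation}\label{limits}
\lim_{\lambda\downarrow0}\lambda|\{f_\pm>\lambda\}|=\lim_{p\downarrow1}\,(p-1)\int f_\pm^p\dd x=\frac a\pi\ .
\end{equation}
\end{theorem}

\begin{proof}
Let $\kappa$ be a real Schwartz function with $\widehat\kappa=1$ on the unit ball, and use \eqref{exam} with $g=\frac12(P_t+\kappa-P_t\star\kappa)$. Then $1-2\widehat g=(1-\widehat P_t)(1-\widehat\kappa)$ vanishes on the unit ball. With $\phi=2\kappa-\kappa\star\kappa$, taking Fourier transforms shows that
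$$
4(g-g\star g)=(2P_t-P_{2t})+2(\phi-P_t\star\phi)-(\phi-P_{2t}\star\phi)\ .
$$
The first term on the right is non-negative. For the others, write $\phi(x)-P_t\star\phi(x)=\int P_t(y)(\phi(x)-\phi(x-y))\dd y$. Where $|y|\leq\frac12(1+|x|)$, apply the mean value theorem, and elsewhere use $P_t(y)\leq Ct|y|^{-d-1}$. This gives
$$
|\phi(x)-P_t\star\phi(x)|\leq C(1+|x|)^{-d-1}\Big(t+\int P_t(y)\min\{1,|y|\}\dd y\Big)\ ,
$$
and the last factor tends to $0$ with $t$. Since $w\star w\geq c(1+|x|)^{-d-1}$, the right side of \eqref{examu} is positive for small $t$. Its integral is $\frac14+a^2$.

The function $g$ is bounded and $O(|x|^{-d-1})$, and $\cH w\in L^2\cap L^\infty$ because $\widehat w$ has compact support. Fix $x'\in\R^{d-1}$ and let $M(x')=\int w(x_1,x')\dd x_1$. On this line,
$$
x_1\cH w=\frac{M(x')}\pi+\cH(x_1w)\ .
$$
The last term vanishes at infinity, since $x_1w(\cdot,x')$ is in $L^2(\R)$ and has compactly supported Fourier transform. Hence $\lambda|\{x_1:\pm\cH w>\lambda\}|\to M(x')/\pi$ as $\lambda\downarrow0$. By Kolmogorov's weak type inequality, this quantity is at most $CM(x')$ for all $\lambda>0$. Integrating in $x'$, we find that $\cH w$ is in weak $L^1$ and that $\lambda|\{\pm\cH w>\lambda\}|\to1/\pi$. Adding an integrable function does not affect such limits, so the first limit in \eqref{limits} is $a/\pi$. The second follows from the layer cake formula.
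\end{proof}

\begin{remark}
Although Theorem~\ref{main} needs smallness of $f_-$ only, the standing assumption $f\in\cL$ cannot simply be dropped. For $d=1$ the solution just constructed has $xf(x)\to a/\pi$ as $|x|\to\infty$. Thus $e^xf(x)$ changes sign and has an integrable negative part. It also satisfies \eqref{ineq}, with an absolutely convergent convolution integral.
\end{remark}

We can now say in which function spaces positivity holds. An \emph{interpolation space} between $L^1$ and $L^2$ is a Banach space $\cX$ with continuous inclusions $L^1\cap L^2\subset\cX\subset\cL$, such that every linear operator bounded on both $L^1$ and $L^2$ is bounded on $\cX$. Put
$$
K(t,f)=\inf_{f=f_1+f_2}\big(\|f_1\|_1+t\|f_2\|_2\big)\ .
$$
By a theorem of Sparr \cite{S}, if $f\in\cX$, $g\in\cL$ and $K(t,g)\leq CK(t,f)$ for all $t>0$, then $g\in\cX$.

\begin{theorem}\label{spaces}
Let $\cX$ be an interpolation space between $L^1(\R^d)$ and $L^2(\R^d)$, and let $\rho(x)=(1+|x|)^{-d}$. If $\rho\notin\cX$, every solution in $\cX$ satisfies \eqref{concl}. If $\rho\in\cX$, then $\cX$ contains solutions that change sign.
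\end{theorem}

\begin{proof}
Every bounded $g$ in weak $L^1$ has $K(t,g)\leq C\log(1+t)$. To see this, split $g$ at height $t^{-2}$ if $t\geq1$, and use $K(t,g)\leq t\|g\|_2$ if $t\leq1$. This upper bound applies to $\rho$ and to the solutions of Theorem~\ref{sharp}. A reverse bound $K(t,g)\geq c\log(1+t)$ need only be checked for large $t$, because $K(t,g)\geq\min\{1,t\}K(1,g)$. It holds for $\rho$, since $K(t,\rho)$ is at least the integral of $\rho$ over the centered ball of volume $t^2$. So if $\rho\in\cX$, the solutions of Theorem~\ref{sharp} are in $\cX$.

For the first assertion, consider the condition
\begin{equation}\label{split}
\inf_{f=f_1+f_2}e^{M\|f_1\|_1}\|f_2\|_2=0\qquad\text{for every }M>0\ .
\end{equation}
Lemmas~\ref{origin} and~\ref{gap} allow \eqref{split} in place of $\tau(f)=0$. Hence the proof of Theorem~\ref{main} shows that a solution with the property \eqref{split} satisfies \eqref{concl}. If a solution $f\in\cX$ violates \eqref{concl}, there are therefore $M,c>0$ with $\|f_2\|_2\geq ce^{-M\|f_1\|_1}$ for all splittings of $f$. Then $K(t,f)\geq\min\{(2M)^{-1}\log t,\,c\sqrt t\}$ for $t\geq1$. Consequently $K(t,\rho)\leq CK(t,f)$ for all $t>0$, and $\rho\in\cX$.
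\end{proof}

We turn to the inequalities of \cite{NS,D}. Let $Q(z)=z-\sum_{n=2}^ma_nz^n$ with real $a_n\geq0$ and $a_m>0$. Let $t_*$ be the unique positive zero of $Q'$, so that $b_*:=Q(t_*)>0$ is the maximum of $Q$ on $[0,\infty)$.

\begin{theorem}\label{poly}
Let $f$ be real, belong to $L^1(\R^d)+L^p(\R^d)$ for every $p>1$, and satisfy $\sigma(f_-)=0$ and
$$
f\geq\sum_{n=2}^ma_n(\star^nf)\ .
$$
Assume either that $Q\leq b_*$ on $\R$, or that the essential lower limit of $\Re\widehat f$ at the origin is non-negative. Then $f\geq0$ and $\int_{\R^d}f\dd x\leq t_*$.
\end{theorem}

The first alternative holds when $a_n=0$ for all odd $n$. For integrable $f$, the second is the hypothesis $\int f\geq0$ of \cite{NS,D}. As noted there, some such hypothesis is needed: for instance, $f=-A\gamma$ satisfies $f\geq\star^3f$ when $A$ is large.

\begin{proof}
Put $g=|f|$ and $h=f_-$. By \eqref{HY}, $[g]_N<\infty$ for all $N$. Telescoping gives $\star^ng-\star^nf\leq2n\,h\star(\star^{n-1}g)$, so that
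$$
a_m(\star^mg)\leq g+2\sum_{n=2}^mna_n\,h\star(\star^{n-1}g)\ .
$$
Convolving with $\star^{N-m}g$ for $N>m$ and using \eqref{holder}, we get
$$
a_m[g]_N^N\leq[g]_N^{N-m+1}+2[h]_N\sum_{n=2}^mna_n[g]_N^{N-m+n-1}\ .
$$
Hence $[g]_N\leq C(1+[h]_N)$. For $N=\lfloor p'/2\rfloor$, \eqref{HY} gives $[h]_N\leq C+\int_{\{h\leq1\}}h^p$. It follows that $\tau(f)=0$.

Let $I=\R$ under the first alternative, in which case $m$ is even, and let $I=[-\delta,\infty)$ with small $\delta>0$ under the second. In both cases $\Re\widehat f\in I$ almost everywhere near the origin, and $Q(x)\leq\min\{b_*,C-c|x|^m\}$ on $I$. For each $\epsilon>0$ we have $|Q(x+iy)-Q(x)|\leq\epsilon(1+|x|^m)+C_\epsilon|y|^m$. For small $\epsilon$ this gives
$$
\Re Q(x+iy)\leq b_*+C\epsilon+C_\epsilon|y|^m\qquad(x\in I,\ y\in\R)\ .
$$
In this proof let $u=f-\sum a_n(\star^nf)$, so that $\widehat u=Q(\widehat f)$. Lemma~\ref{origin} and the argument for \eqref{rough} now show that $\int u\leq b_*$.

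As in \cite{D}, we build a non-negative solution by iteration. Put $\Psi_0=0$ and $\Psi_{j+1}(z)=z+\sum a_n\Psi_j(z)^n$. By induction, the coefficients of these polynomials are non-negative and increase with $j$, and $\Psi_j(b_*)\leq t_*$. So they converge uniformly on $|z|\leq b_*$ to a series $\Psi(z)=\sum_{n\geq1}b_nz^n$ with $b_n\geq0$ and $Q(\Psi(z))=z$. The function $f_0=\sum b_n(\star^nu)$ is non-negative, has integral at most $t_*$, and has transform $\Psi(\widehat u)$. It remains to show that $f=f_0$.

Fix $k_0\neq0$, and let $z_0=\widehat f_0(k_0),z_1,\dots,z_r$ be the distinct roots of $Q(z)=\widehat u(k_0)$. Since $|\widehat u(k_0)|<b_*$, we can differentiate $Q(\Psi(z))=z$ to get $Q'(z_0)\neq0$. Choose $\zeta\in\mathbb C$ so that the numbers $\Re(\zeta z_i)$ are distinct. Then choose closed discs $D_i$ centered at the $z_i$ so that the intervals $\Re(\zeta D_i)$ are disjoint and $Q$ is injective on $D_0$. For $k$ in a small cube about $k_0$, all roots of $Q(z)=\widehat u(k)$ lie in these discs, and $\widehat f_0(k)\in D_0$. By Lemma~\ref{gap}, $\widehat f$ lies in a single $D_i$ almost everywhere on the cube.

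Thus either $\widehat f=\widehat f_0$ almost everywhere on the cube, or $\widehat f\neq\widehat f_0$ almost everywhere on it. The same alternative then holds on each component of $\R^d\setminus\{0\}$. Outside a set of finite measure, both $\widehat f$ and $\widehat f_0$ lie in a neighborhood of $0$ on which $Q$ is injective, and so they agree there. Hence $f=f_0$.
\end{proof}

It remains to prove the three lemmas. The first passes from one side of a solution to its absolute value. Its proof compares truncations at two heights, a device that resembles the recursion for sums of eigenvalues in \cite{JMTZ}.

\begin{lemma}\label{oneside}
Let $f$ be a solution of \eqref{ineq}, let $h$ be $f_+$ or $f_-$, and suppose that $\sigma(h)<\infty$. Then $[f]_n<\infty$ for all $n$, and $\tau(f)\leq16\,\sigma(h)$.
\end{lemma}

\begin{proof}
Write $h=h_0+h_1$ with $h_0=h1_{\{h\leq1\}}$. Then $h_1\in L^1$, and $h_0\in L^p$ for all $p>1$. Put $g=|f|$ and $\mu=\delta_0+4h$, where $\delta_0$ is the Dirac mass. By \eqref{HY}, every $[\mu]_n$ is finite. By \eqref{ineq},
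\begin{equation}\label{gg}
g\star g=f\star f+4f_+\star f_-\leq g\star\mu\ .
\end{equation}

We first show that $[g]_2<\infty$. For $0<\lambda\leq1$ let $g_\lambda=g1_{\{g>\lambda\}}$. Since $g\in\cL$, we have $[g]_1<\infty$, $\|g_\lambda\|_1\leq C/\lambda$ and $\|g-g_\lambda\|_4\leq C\lambda^{1/2}$. As $h_0\in L^{4/3}$ and $0\leq g-g_\lambda\leq\lambda$, it follows that $(g-g_\lambda)\star\mu\leq C\lambda^{1/2}$. Using this with $\lambda^4$ in place of $\lambda$, we obtain from \eqref{gg} that
$$
g_\lambda\star g_\lambda\leq g_{\lambda^4}\star\mu+C\lambda^2\ .
$$
Pair both sides with $g_\lambda\star g_\lambda$ in the positive definite form $\langle\cdot,\cdot\rangle$. The Cauchy--Schwarz inequality and \eqref{holder} give
$$
[g_\lambda]_2^4\leq[g_\lambda]_2^2\,[g_{\lambda^4}\star\mu]_1+C\lambda^2\|g_\lambda\|_1^2\leq C[g_\lambda]_2^2\,[g_{\lambda^4}]_2^{1/4}+C\ .
$$
So $B(\lambda):=1+[g_\lambda]_2$ satisfies $B(\lambda)\leq CB(\lambda^4)^{1/8}$ and $B(\lambda)\leq C/\lambda$, with $C\geq1$ independent of $\lambda$. After $j$ iterations,
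$$
B(\lambda)\leq C^{8/7}\big(C\lambda^{-4^j}\big)^{8^{-j}}\ .
$$
Letting $j\to\infty$ and then $\lambda\downarrow0$ proves that $[g]_2<\infty$.

By induction, \eqref{gg} gives $\star^ng\leq g\star(\star^{n-1}\mu)$. Hence $[g]_n^n\leq[g]_2[\mu]_{2n}^{n-1}<\infty$ by \eqref{holder}. For $p$ near $1$ take $n=\lfloor p'/4\rfloor$. By \eqref{HY} and the bound $\|h_0\|_p\leq1+\int h_0^p$,
$$
[g]_n\leq[g]_2^{1/n}\Big(5+4\|h_1\|_1+4\int h_0^p\dd x\Big)\ .
$$
Since $4n(p-1)\to1$ as $p\downarrow1$, the lemma follows.
\end{proof}

The second lemma replaces the fact that $\widehat f(0)$ is real when $f$ is integrable. Building a test function from products of positive definite functions is the idea behind Delsarte's method \cite{DGS}, and the kernel in \eqref{kernel} is of the kind used by Yudin for sphere packings \cite{Y}.

\begin{lemma}\label{origin}
For each integer $m\geq2$ there is a constant $C_m$, depending only on $m$, with the following property. If $f\in\cL$ is real and $\tau(f)<\eta<\infty$, then in every neighborhood $U$ of the origin there is a bump $\Phi$ such that
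$$
\Big(\int|\Im\widehat f|^m\,\Phi\dd k\Big)^{1/m}\leq C_m\eta\ .
$$
For $m=2$ the same conclusion holds for all $\eta>0$ if, instead, $f$ satisfies \eqref{split}.
\end{lemma}

\begin{proof}
The left side increases with $m$, so we may assume that $m\equiv2\pmod4$. Multiplying $f$ by a constant, which preserves \eqref{split}, we may also assume that $\eta=1/(144m)$.

Let $\psi$ be the $m$-fold convolution of $\frac121_{[-1,1]}$ on $\R$, and let $S(y)=(\sin y/y)^m=\int e^{isy}\psi(s)\dd s$. The spline $\beta=\psi\star\psi$ is of class $C^m$, is positive on $(-2m,2m)$, and vanishes elsewhere. Inside this interval and near its endpoints, $\beta$ is a positive multiple of $(2m-|s|)^{2m-1}$, so $\beta^{(m)}\geq0$ there. Hence there is an $A>0$, depending only on $m$, such that $\alpha:=A\beta+\beta^{(m)}\geq0$. Since $i^m=-1$,
\begin{equation}\label{kernel}
(A-y^m)S(y)^2=\int_{-2m}^{2m}e^{isy}\alpha(s)\dd s\ .
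\end{equation}

For $R>0$ put $X=\Re\widehat{|f^R|}$, $v=\Im\widehat{f^R}$ and $Y=2m(|X|+|v|)$. The functions $X$ and $v$ are smooth. For $|s|\leq1$, $X+isv$ is the Fourier transform of
$$
\tfrac12\big(|f^R(x)|+sf^R(x)\big)+\tfrac12\big(|f^R(-x)|-sf^R(-x)\big)\geq0\ .
$$
Therefore the functions
$$
W_j=\frac1{j!}\int_{-m}^m(mX+isv)^j\psi(s)\dd s\ ,\qquad T_j=\frac1{j!}\int_{-2m}^{2m}(2mX+isv)^j\alpha(s)\dd s
$$
are Fourier transforms of finite positive measures. They are real because $\psi$ and $\alpha$ are even. Moreover $W_0=1$, $T_0=A$ and $|W_j|\leq(Y/2)^j/j!$. By \eqref{kernel},
\begin{equation}\label{gen}
\sum_{j\geq0}z^jW_j=e^{mzX}S(zv)\ ,\qquad(A-z^mv^m)\Big(\sum_{j\geq0}z^jW_j\Big)^2=\sum_{j\geq0}z^jT_j\ .
\end{equation}

Fix a bump $\theta$ in $U$, and for $n\geq2m$ define
$$
W=\sum_{j=0}^nW_j\ ,\qquad\Phi=\frac{W^2\theta}{\int W^2\theta\dd k}\ .
$$
Since $\widehat\theta\geq0$, we have $\int T_j\theta\geq0$ and $\int W^2\theta\geq1$, and $\Phi$ is a bump in $U$. Cutting off the series $\sum z^jW_j$ at degree $n$ does not change the coefficients of $z^0,\dots,z^n$ in the second identity of \eqref{gen}. The coefficient of $z^j$ in the square of the truncated series is at most $Y^j/j!$ in modulus. Setting $z=1$, we get
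\begin{equation}\label{err}
(A-v^m)W^2=\sum_{j=0}^nT_j+E\ ,\qquad|E|\leq(A+Y^m)\sum_{j=n-m+1}^{2n}\frac{Y^j}{j!}\ .
\end{equation}

Suppose that $\tau(f)<\eta$. There are arbitrarily large $N$ with $[f]_N\leq\eta N$; take $n=\lfloor N/2\rfloor$. By \eqref{HY}, $\|Y\|_{4n,\gamma}\leq4m[f]_N\leq n/12$ for every $R$. For $j\geq n/2$ we have $(n/12)^j/j!\leq(e/6)^j\leq2^{-j}$. All powers of $Y$ in \eqref{err} are at most $4n$, so
$$
\int|E|\,\theta\dd k\leq\|\theta/\gamma\|_\infty(A+n^m)\,2^{1-n/2}\ .
$$
Fix $N$ so large that the right side is at most $A$. Then \eqref{err} gives $\int(A-v^m)W^2\theta\geq0$, that is, $\int v^m\Phi\leq A$, for every $R$. To remove the truncation of $f$, note that
$$
\int|\Im\widehat f-v|^m\Phi\dd k\leq\|\theta/\gamma\|_\infty\big\|\widehat f-\widehat{f^R}\big\|_{2m,\gamma}^m\|W\|_{4,\gamma}^2\ .
$$
The last factor is bounded in $R$ by the bound on $\|Y\|_{4n,\gamma}$, so the right side tends to $0$ by \eqref{trunc}. For large $R$, the norm of $\Im\widehat f$ in $L^m(\Phi\dd k)$ is thus at most $A^{1/m}+1$.

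Now suppose that $m=2$ and that \eqref{split} holds. Choose a real splitting with $e^{4\|f_1\|_1}\|f_2\|_2^2\|\theta\|_\infty\leq1$, and then $R$ with $\|f_1-f_1^R\|_1\leq1$. Carry out the construction with $f_1^R$ in place of $f^R$ and with $n=\infty$. The series converge uniformly, $W=e^{2X}S(v)$ and $E=0$. Hence $\int v^2\Phi\leq A$ and $\Phi\leq e^{4\|f_1\|_1}\theta$. The transforms of $f_1-f_1^R$ and of $f_2$ each have norm at most $1$ in $L^2(\Phi\dd k)$, so $\Im\widehat f$ has norm at most $A^{1/2}+2$. In both cases we may take $C_m=144m(A^{1/m}+2)$.
\end{proof}

The third lemma replaces the intermediate value theorem. It rests on the principle that a gap in the essential range of a function forces its conjugate function to have at least exponential tails. On the circle this was studied in \cite{GMV} and proved in sharp form by Norrbo and Virtanen \cite{NV}, by a subharmonic comparison on a strip. We use a comparison of the same kind to prove the local version that we need.

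\begin{lemma}\label{gap}
Let $f\in\cL$ satisfy either $\tau(f)=0$ or \eqref{split}. Let $\zeta\in\mathbb C$ and $b\in\R$, and let $D$ be an open cube with sides parallel to the axes. If $|\Re(\zeta\widehat f)-b|\geq\delta>0$ almost everywhere on $D$, then $\Re(\zeta\widehat f)-b$ has almost everywhere the same sign on $D$.
\end{lemma}

\begin{proof}
We may take $\delta=1$. Let $\kappa$ be a Schwartz function with $\widehat\kappa=1$ on $D$, and put $g=\zeta f\star\kappa\in L^2$ and $F=\Re\widehat g$. Suppose that $F-b$ takes both signs on subsets of $D$ of positive measure. Its sign cannot then be almost everywhere independent of each coordinate. After relabeling the coordinates, there is therefore a set of positive measure of lines parallel to the $k_1$ axis on each of which both signs occur in $D$ with positive linear measure. Let $\widetilde F$ be the Hilbert transform of $F$ in $k_1$. We claim that
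\begin{equation}\label{tail}
\int_D\big(|\widetilde F|-s\big)_+^2\dd k\geq ce^{-6s}\qquad(s=1,2,\dots)\ .
\end{equation}
It suffices to prove this on almost every one of these lines, with $c>0$ depending on the line. Indeed, the best constant is a measurable function of the line, and we can integrate it.

So let $F\in L^2(\R)$, with $|F-b|\geq1$ almost everywhere on an open interval $I$ on which both signs occur. The Poisson extension $G$ of $F-b+i\widetilde F$ is holomorphic in the upper half plane. By Fatou's theorem there are $k_+,k_-\in I$ such that $\pm\Re G(k_\pm+it)>0$ for all small $t>0$. For each such $t$ there is then a point $k_t$ between $k_-$ and $k_+$ with $\Re G(k_t+it)=0$.

Let $\phi(x)=\cos^3(\pi x/2)$ for $|x|\leq1$ and $\phi(x)=0$ otherwise. This function is $C^2$, and $\phi''+9\phi\geq0$. Fix a smooth $\omega:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and define
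$$
\Omega(x+iy)=\phi(x)\cosh(3y)\,\omega(|y|-s)+C_0e^{3s}(|y|-s)_+^2\ .
$$
The Laplacian of the first term is non-negative for $|y|\leq s+1$, and is at least $-Ce^{3s}$ everywhere. So $\Omega$ is subharmonic for a suitable absolute constant $C_0\geq1$. Moreover $\Omega(iy)\geq1$ and $0\leq\Omega(x+iy)\leq Ce^{3s}(1+y^2)$.

For $\epsilon>0$, the function $\Omega(G(z+i\epsilon))$ is bounded and continuous on the closed half plane and subharmonic inside, so it is dominated by its Poisson integral. Since $G(\cdot+i\epsilon)+b\to F+i\widetilde F$ in $L^2$, this remains true for $\epsilon=0$. On $I$, the first term of $\Omega(G)$ vanishes and the Poisson kernel is at most $1/t$. Off $I$, the Poisson kernel for the point $k_t+it$ is at most $Ct/(1+k^2)$. Therefore
$$
1\leq\Omega\big(G(k_t+it)\big)\leq Ce^{3s}\Big(\frac1t\int_I\big(|\widetilde F|-s\big)_+^2\dd k+t\Big)\ ,
$$
with $C$ independent of $s$ and $t$. Taking $t$ to be a small multiple of $e^{-3s}$ proves \eqref{tail}.

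Now $\widetilde F$ is the real part of the Fourier transform of $i\sgn(x_1)g(x)$. By \eqref{HY}, $\|\widetilde F\|_{2s,\gamma}\leq[g]_s\leq C[f]_s$, and \eqref{tail} gives
$$
ce^{-6s}\leq s^2\int_D\big(|\widetilde F|/s\big)^{2s}\dd k\leq Cs^2\big(C[f]_s/s\big)^{2s}\ .
$$
Hence $\tau(f)>0$. Likewise, a splitting $f=f_1+f_2$ writes $\widetilde F$ as the sum of a function bounded by $C\|f_1\|_1$ and a function of $L^2$ norm at most $C\|f_2\|_2$. Taking $s=\lfloor C\|f_1\|_1\rfloor+1$ in \eqref{tail} gives $\|f_2\|_2\geq ce^{-3C\|f_1\|_1}$, so \eqref{split} fails as well. This contradicts the hypothesis.
\end{proof}

\end{document}
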